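\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newcommand{\cD}{{\cal D}}
\newcommand{\p}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\ab}{\bar\alpha}
\newcommand{\ep}{\varepsilon}
\newcommand{\eb}{\bar\varepsilon}
\newcommand{\Db}{\bar D}
\newcommand{\Eb}{\bar E}
\newcommand{\vp}{\varphi}
\newcommand{\g}{\mathfrak g}
\allowdisplaybreaks
\begin{document}

\title{\large\bf Tau Function Approach to a Large $N=4$\\ Supersymmetric KdV Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An $N=4$ supersymmetric KdV equation for one unconstrained superfield is constructed. It is a Hamiltonian flow on the large $N=4$ superconformal algebra, and it has a Lax representation and infinitely many commuting local flows. It contains all three integrable $N=2$ equations: $a=1$ and $a=-2$ directly, and $a=4$ through a Miura map. Using four chiral tau functions, we obtain a B\"acklund transformation whose spatial part is a single bilinear equation. We also obtain solutions with any number of solitons, each carrying eight even and eight odd free parameters.
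\end{abstract}

\section{Introduction}

The Korteweg--de Vries (KdV) equation has integrable supersymmetric extensions, the first of which is the $N=1$ equation of \cite{MR,Ma}. With two supersymmetries there is the family of Laberge and Mathieu \cite{LM,LaM},
\begin{equation}\label{SKdVa}
\phi_t=\left[-\phi_{xx}+(a+2)\phi\,\cD_1\cD_2\phi+(a-1)(\cD_1\phi)(\cD_2\phi)+a\phi^3\right]_x ,
\end{equation}
where $\cD_k=\p_{\theta_k}+\theta_k\p_x$. We call it SKdV$_a$. Lax representations are known for $a=-2,4$ \cite{LM} and for $a=1$ \cite{Po}.

Zhang, Liu, Shen and Wu \cite{ZLSW} bilinearized SKdV$_4$ and SKdV$_1$ in $N=1$ superspace, by a separate construction for each. They found a special class of solutions of SKdV$_4$. For SKdV$_1$ they found a bilinear B\"acklund transformation and solutions with up to three solitons. Delisle \cite{De} later wrote the bilinear form of SKdV$_1$ in $N=2$ superspace. Darboux transformations were given by Mao and Liu \cite{ML} for $a=-2$, and by Niu, Liu and Xue \cite{NLX} for the hierarchy containing $a=4$.

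More supersymmetry is known to unite some of these equations. The $N=3$ equation of \cite{BIK,KPP} reduces to SKdV$_1$. The equation on the small $N=4$ superconformal algebra \cite{DI,DIK} reduces to SKdV$_4$ and SKdV$_{-2}$. Delduc, Ivanov and Krivonos \cite{DIK} posed the problem of finding a KdV hierarchy on the large $N=4$ algebra \cite{Sch,STV}, whose affine subalgebra is $so(4)\times u(1)$; see also \cite{IKT}. To our knowledge, neither such a hierarchy nor an $N=4$ KdV equation containing all three $N=2$ cases has been constructed.

Our aim is to construct one, and to extend to it the B\"acklund transformation and the solitons of \cite{ZLSW}. Let $u(x,t,\theta_1,\dots,\theta_4)$ be an even superfield, and write $u_k=\cD_ku$, $u_{kl}=\cD_k\cD_lu$. The equation is
\begin{align}\label{N4}
u_t={}&-u_{xxx}-3(u_{12}u_{34})_x+2u_x^3+3u_x(u_{12}^2+u_{34}^2)\nonumber\\
&-\frac32\sum_{j}u_j\cD_j(u_x^2+u_{34}^2)-\frac32\sum_{l}u_l\cD_l(u_x^2+u_{12}^2)\nonumber\\
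&-3\sum_{j,l}u_{lj}(u_ju_l)_x-6(u_1u_2u_3u_4)_x ,
\end{align}
where $j$ runs over $1,2$ and $l$ over $3,4$.

The idea is to treat the two chiralities in $(\theta_1,\theta_2)$ and the two in $(\theta_3,\theta_4)$ as the vertices of a square, and to impose the discrete Moutard equation on this square. The algebra of that equation, its Pfaffian solutions and the associated bilinear equation are taken from Miwa \cite{Mi} and Nimmo and Schief \cite{NS}. Two Lax operators are intertwined, as in the theory of the intermediate long wave equation \cite{LR}. Chiral pseudo-differential operators were used in \cite{DG}, and Pfaffian solutions of the $N=1$ equation appear in \cite{LMa}.

Section 2 gives the Hamiltonian form of (\ref{N4}), its Lax representation and its three $N=2$ reductions. Section 3 introduces the tau functions and derives the B\"acklund transformation and the solitons. Some open questions are listed in section 4, and two longer calculations are placed in appendices.

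\section{The $N=4$ equation}

In this section we show that (\ref{N4}) is Hamiltonian and is the third flow of a Lax hierarchy. The Lax representation is then used to locate SKdV$_4$ inside it. All considerations are local, and fields take values in a complex Grassmann algebra.

\subsection{Hamiltonian form}

Put $\p=\p_x$, denote $x$-derivatives also by primes, and let
\[
D=\tfrac12(\cD_1-i\cD_2),\quad \Db=\tfrac12(\cD_1+i\cD_2),\quad
E=\tfrac12(\cD_3-i\cD_4),\quad \Eb=\tfrac12(\cD_3+i\cD_4).
\]
The only nonzero anticommutators are $\{D,\Db\}=\{E,\Eb\}=\p$. A bar on an expression in $u$ means the substitution $D\leftrightarrow\Db$, $E\leftrightarrow\Eb$. A hat means $D\leftrightarrow E$, $\Db\leftrightarrow\Eb$. We use
\begin{gather*}
A=\Db D-D\Db=-i\cD_1\cD_2,\qquad B=\hat A,\qquad m=Au,\qquad n=Bu,\\
\al=Du,\quad \ep=Eu,\quad r=\Db\al,\quad p=\Eb\ep,\quad F=E\al,\quad K=\Eb\al,\\
G=\al\ab,\qquad \Gamma=F\bar F+K\bar K,\qquad \nabla=\al\Db+\ab D,\qquad \Lambda=\nabla u',\\
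\Xi=\bar F(\al\ep)'+F(\ab\eb)'+\bar K(\al\eb)'+K(\ab\ep)'.
\end{gather*}
Thus $u'=r+\bar r=p+\bar p$, $m=r-\bar r$ and $n=p-\bar p$. The Leibniz rule gives
\begin{equation}\label{ids}
\begin{gathered}
AG=\Lambda-2r\bar r,\qquad \nabla u''=\Lambda',\qquad \nabla m=-G',\\
\nabla G=u'G,\qquad \nabla\Lambda=\tfrac12(u'\Lambda+mG')-m'G .
\end{gathered}
\end{equation}
Since $G=\frac i2u_1u_2$, $\nabla=\frac12\sum u_j\cD_j$ and $\Xi=\frac14\sum u_{lj}(u_ju_l)'$, equation (\ref{N4}) is the same as
\begin{align}\label{N4c}
u_t={}&-u'''+3(mn)'+2u'^3-3u'(m^2+n^2)\nonumber\\
&-3\nabla(u'^2-n^2)-3\hat\nabla(u'^2-m^2)-12\Xi+24(G\hat G)' .
\end{align}

\begin{Proposition}\label{PH}
Equation (\ref{N4}) can be written as
\begin{equation}\label{Ham}
u_t=\cD_1\cD_2\cD_3\cD_4\p^{-1}h+2u_xh+\sum_{k=1}^4(\cD_kh)(\cD_ku),\qquad h=\frac{\delta{\cal H}}{\delta u},
\end{equation}
where
\[
{\cal H}=-\int\Big[\tfrac12u_{12}u_{34}+\tfrac16(u_{12}u_1u_2+u_{34}u_3u_4)+\tfrac13\sum_{j,l}u_{lj}u_ju_l+u_1u_2u_3u_4\Big]dx\,d^4\theta .
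\]
\end{Proposition}

The proof is in Appendix B. The operator acting on $h$ in (\ref{Ham}) is the Poisson operator of the large $N=4$ algebra with equal $su(2)$ levels, in the superfield form of \cite{Sch}. Its first term is the central extension.

\subsection{Lax representation}

Let ${\cal A}$ be the algebra of formal operators $\sum_{k\le k_0}(a_k+b_kD+c_k\Db+d_kA)\p^k$ with superfield coefficients. We give $D,\Db$ order $\frac12$ and $\p,A$ order $1$. The derivations $E,\Eb$ act on the coefficients. Adjoints are taken with respect to $\int dx\,d\theta_1d\theta_2$. Put
\[
\Pi_+=\Db D\p^{-1},\qquad \Pi_-=D\Db\p^{-1},\qquad H=\Pi_+-\Pi_- .
\]
The $\Pi_\pm$ are complementary projectors with $\Pi_\pm^*=\Pi_\mp$, and $HD=-D$, $H\Db=\Db$. Define
\[
T_\pm=\Pi_+e^{\pm u}+\Pi_-e^{\mp u},\qquad M=M[u]=T_+T_-^{-1}.
\]
The $T_\pm$ are invertible because their leading parts $e^{\pm uH}$ are. For $\Psi^\pm\in{\cal A}$,
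\begin{equation}\label{Mrel}
\Psi^+=M\Psi^-\iff \Pi_+\Psi^++\Pi_-\Psi^-=e^{2u}(\Pi_+\Psi^-+\Pi_-\Psi^+),
\end{equation}
since both sides say that $\Psi^\pm=T_\pm\Psi$ for one operator $\Psi$.

From $T_\pm^*H=e^{\mp u}\Pi_+-e^{\pm u}\Pi_-$ and $\Pi_++\Pi_-=1$ we get
\[
T_+^*HT_+=T_-^*HT_-,\qquad T_+^*H\p_tT_+-T_-^*H\p_tT_-=2u_t .
\]
Hence $M^*HM=H$. Moreover, for any operators $P^\pm$,
\begin{equation}\label{key}
T_+^*H\,(M_t+P^+M-MP^-)\,T_-=2u_t+R[u;P^+,P^-],
\end{equation}
where $R[u;P^+,P^-]=T_+^*HP^+T_+-T_-^*HP^-T_-$.

Let $\g$ be the Lie algebra of even $P$ such that $HP$ is symmetric. It is stable under odd powers and under conjugation by $M$. Let $\g_\le$ consist of its elements of order at most zero. Let $\g_>$ consist of those for which $HP$ is a differential operator annihilating constants. Separating from $HP$ its integral part and its free term shows that $\g=\g_>\oplus\g_\le$. We write $P=P_>+P_\le$ accordingly.

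For $P\in\g_>$, the operator $HP$ is a sum of terms $XZY$ with $X,Y\in\{D,\Db\}$ and $Z$ differential. Indeed, any differential operator annihilating constants is such a sum plus $z_1D+z_2\Db$. The symmetric part of the latter is a function, which vanishes because $HP$ annihilates constants. It follows that $P$ and $\Pi_\pm P$ are sums of the same kind. In particular $\g_>$ is a subalgebra, as $\g_\le$ clearly is.

\begin{Lemma}\label{L1}
If $Q^\pm\in\g$ and $Q^+M=MQ^-$, then $R[u;Q^+_>,Q^-_>]$ is multiplication by a function.
\end{Lemma}

\noindent{\bf Proof.} It is a differential operator, because $DT_\pm=De^{\pm u}$ and $\Db T_\pm=\Db e^{\mp u}$. Since $R[u;Q^+,Q^-]=0$, it equals $-R[u;Q^+_\le,Q^-_\le]$, which has order at most zero. \hfill$\Box$

\medskip
The two Lax operators are
\begin{equation}\label{Lpm}
L^+=\{\Eb,MEM^{-1}\}=\p-\Eb\big(E(M)M^{-1}\big),\qquad L^-=M^{-1}L^+M=\{M^{-1}\Eb M,E\}.
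\end{equation}
Differentiating $M^*HM=H$ shows that $L^\pm\in\g$. Since $\Eb^2=E^2=0$, the coefficients of $L^+$ are annihilated by $\Eb$ and those of $L^-$ by $E$. For odd $k$ put
\[
P_k^\pm=\big((L^\pm)^k\big)_>,\qquad R_k=R[u;P_k^+,P_k^-].
\]
The coefficients of $P_k^\pm$ have the same property. By Lemma \ref{L1}, $R_k$ is a function. By construction it is a polynomial in $e^{\pm u}$ and the derivatives of $u$.

\begin{Proposition}\label{PL}
The flows $u_{t_k}=-\frac12R_k$, $k=1,3,5,\dots$, commute and have linear parts $-\p^ku$. They are equivalent to
\begin{equation}\label{Mt}
M_{t_k}=MP_k^--P_k^+M
\end{equation}
and imply $L^\pm_{t_k}=[L^\pm,P_k^\pm]$. The flow $k=3$ is equation (\ref{N4}).
\end{Proposition}

\noindent{\bf Proof.} The equivalence follows from (\ref{key}). As $P_k^-$ commutes with $E$, (\ref{Mt}) gives $(MEM^{-1})_{t_k}=[MEM^{-1},P_k^+]$. As $P_k^+$ commutes with $\Eb$, the Lax equation for $L^+$ follows. Conjugation by $M$ gives the one for $L^-$.

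Write $Q_k=(L^\pm)^k$ and $P_k=P_k^\pm$. The Lax equations give
\[
\p_{t_k}P_l-\p_{t_l}P_k+[P_k,P_l]=\big([(Q_k)_\le,(Q_l)_\le]-[Q_k,Q_l]\big)_>=0 .
\]
So $[\p_{t_k},\p_{t_l}]M=0$, and (\ref{key}) with $P^\pm=0$ gives $[\p_{t_k},\p_{t_l}]u=0$.

To first order in $u$ we have $L^+=\p-2Hp$ and $L^-=\p+2H\bar p$. To this order $H(Q_k)_\le$ equals $-2p^{(k-1)}$ and $2\bar p^{(k-1)}$ respectively, so $R_k=2\p^ku$. The function $R_3$ is computed in Appendix A. \hfill$\Box$

\medskip
From now on $P^\pm=P_3^\pm$ and $t=t_3$. We need the linear problem at the level of functions. Let $s,\sigma$ be signs and $\mu$ a constant. We say that $\psi$ has {\em type} $(s,\sigma;\mu)$ if
\begin{itemize}
\item $\Db\psi=0$ when $s=+$, and $D\psi=0$ when $s=-$;
\item $\Eb(e^{\mu x}\psi)=0$ when $\sigma=+$, and $E(e^{\mu x}\psi)=0$ when $\sigma=-$.
\end{itemize}
For fixed signs, the parameters $\mu$ add under multiplication. A {\em wave function} with spectral parameter $\mu$ is a quadruple of even functions $\psi_{s\sigma}$ of types $(s,\sigma;\mu)$ such that
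\begin{subequations}
\begin{align}
\psi_{++}-\psi_{--}&=e^{2u}(\psi_{+-}-\psi_{-+}),\label{Lx}\\
\p_t\psi_{s\sigma}&=-s\,\Pi_sP^\sigma(\psi_{+\sigma}-\psi_{-\sigma}).\label{Lt}
\end{align}
\end{subequations}
The right side of (\ref{Lt}) is a differential expression of type $(s,\sigma;\mu)$. We denote it by $\dot\psi_{s\sigma}$, and we put $\delta_{s\sigma}=\p_t\psi_{s\sigma}-\dot\psi_{s\sigma}$.

Suppose that (\ref{Lx}) holds, and let $\Psi=e^u(\psi_{+-}-\psi_{-+})$. The $D$- and $\Db$-derivatives of $\psi_{+\pm}-\psi_{-\pm}$ are $D(e^{\pm u}\Psi)$ and $\Db(e^{\mp u}\Psi)$. Therefore
\begin{equation}\label{Rpsi}
R\Psi=e^u(\dot\psi_{+-}-\dot\psi_{-+})-e^{-u}(\dot\psi_{++}-\dot\psi_{--}),
\end{equation}
with $R=R[u;P^+,P^-]$. Differentiating (\ref{Lx}) in $t$ then gives
\begin{equation}\label{defect}
(2u_t+R)\Psi=e^{-u}(\delta_{++}-\delta_{--})-e^u(\delta_{+-}-\delta_{-+}).
\end{equation}
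Thus (\ref{N4}) is the condition for (\ref{Lt}) to preserve (\ref{Lx}). The identities (\ref{Rpsi}) and (\ref{defect}) use only the conditions on $D,\Db$, and they hold for any pair $P^\pm\in\g_>$.

\subsection{Reductions}

\begin{Proposition}\label{PR}
\begin{itemize}
\item[(i)] $u=\theta_3\theta_4\,\phi(x,t,\theta_1,\theta_2)$ solves (\ref{N4}) if and only if $\phi$ solves SKdV$_1$.
\item[(ii)] $u=\theta_4\theta_2\,\phi(x,t,\theta_1,\theta_3)$ solves (\ref{N4}) if and only if $\phi$ solves SKdV$_{-2}$ in the odd variables $\theta_1,\theta_3$.
\item[(iii)] The substitution $u=q-\theta_3\theta_4(q_{12}+2q_1q_2)$, with $q=q(x,t,\theta_1,\theta_2)$, reduces (\ref{N4}) to the single equation (\ref{qeq}) below. For each of its solutions, $\phi=-q_{12}-q_1q_2$ solves SKdV$_4$.
\end{itemize}
\end{Proposition}

\noindent{\bf Proof.} (i) Here $u_{12}=\theta_3\theta_4\cD_1\cD_2\phi$ and $u_{34}=-\phi$. The only nonlinear terms that survive are $-3(u_{12}u_{34})_x$ and $3u_xu_{34}^2$. They give $3(\phi\cD_1\cD_2\phi)_x+3\phi^2\phi_x$.

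(ii) Here $u_{12}u_{34}=\theta_4\theta_2(\cD_1\phi)(\cD_3\phi)$, $u_{42}=-\phi$ and $u_2u_4=-\theta_4\theta_2\phi^2$. The surviving terms are $-3(u_{12}u_{34})_x$ and $-3u_{42}(u_2u_4)_x$. They give $-3(\cD_1\phi\,\cD_3\phi)_x-6\phi^2\phi_x$.

(iii) Let ${\cal C}$ be the space of functions that are invariant under rotations of $(\theta_3,\theta_4)$ and are sums of functions of types $(+,+;0)$ and $(-,-;0)$. Its elements are $(1-\theta_3\theta_4\cD_1\cD_2)z$, with $z$ an arbitrary function of $x,\theta_1,\theta_2$. The substitution says that $e^{2u}\in{\cal C}$.

Write $e^{2u}=\psi_{++}-\psi_{--}$ and take $\psi_{+-}=1$, $\psi_{-+}=0$. Since $\Eb De^{2u}=0$, the coefficient $\beta^-$ in (\ref{coef}) vanishes. By (\ref{form}), this gives $\dot\psi_{+-}=\dot\psi_{-+}=0$. Then (\ref{Rpsi}) shows that $e^{2u}R_3=\dot\psi_{--}-\dot\psi_{++}$, which lies in ${\cal C}$ because (\ref{N4}) is rotation invariant. So it is enough to impose (\ref{N4c}) at $\theta_3=\theta_4=0$.

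There $\ep=\eb=0$ and $n=m-4G$, with all quantities now built from $q$. Using (\ref{ids}) and $G^2=0$, we obtain
\begin{equation}\label{qeq}
q_t=-q'''+3(m^2)'-12(mG)'+2q'^3-6q'm^2-6q'\Lambda-6mG' .
\end{equation}
Put $V=m-2G=i\phi$, which is the usual $N=2$ Miura map, and
\[
y=AV-2V^2=q''+q'^2-2\Lambda-3m^2+8mG .
\]
By (\ref{ids}), equation (\ref{qeq}) is $q_t=2{\cal V}q-y'$, where ${\cal V}=y\p+(Dy)\Db+(\Db y)D$. From $[D,{\cal V}]=(D\Db y)D$ and its barred version we find
\[
V_t=2{\cal V}V+2y'V-Ay' .
\]
Since $y=\cD_1\cD_2\phi+2\phi^2$, this reads $\phi_t=\cD_1\cD_2y'+2(y\phi)'+\sum_j(\cD_jy)(\cD_j\phi)$. This is (\ref{SKdVa}) with $a=4$. \hfill$\Box$

\section{Tau functions}

Every superfield is locally a sum of four functions of types $(s,\sigma;0)$. We may therefore write
\begin{equation}\label{tau}
e^{2u}=\frac{\tau_{+-}\tau_{-+}}{\tau_{++}\tau_{--}},
\end{equation}
with $\tau_{s\sigma}$ even, invertible and of type $(s,\sigma;0)$. We now derive a B\"acklund transformation in these variables, and then iterate it from $u=0$.

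\subsection{B\"acklund transformation}

Let $\chi_\pm=1\mp i\mu\theta_3\theta_4$. The function $\chi_\sigma$ has type $(s,\sigma;\mu)$ for both values of $s$.

\begin{Proposition}\label{PB}
Suppose that $\tau_{s\sigma}$ gives a solution $u$ of (\ref{N4}) through (\ref{tau}). Let $\tilde\tau_{s\sigma}$ be even invertible functions of the same types which satisfy
\begin{equation}\label{BT}
\chi_+\left(\tilde\tau_{++}\tau_{--}+\tau_{+-}\tilde\tau_{-+}\right)=\chi_-\left(\tau_{++}\tilde\tau_{--}+\tilde\tau_{+-}\tau_{-+}\right),
\end{equation}
and let $\vp_{s\sigma}=\chi_\sigma\tilde\tau_{s\sigma}/\tau_{s\sigma}$ evolve by (\ref{Lt}). Then $\tilde\tau_{s\sigma}$ gives a solution $\tilde u$ of (\ref{N4}).
\end{Proposition}

\noindent{\bf Proof.} Equation (\ref{BT}) is (\ref{Lx}) for $\vp$. So $\vp$ is a wave function, and
\[
e^{2\tilde u}=e^{2u}\,\frac{\vp_{+-}\vp_{-+}}{\vp_{++}\vp_{--}} .
\]

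We first recall the discrete Moutard transformation \cite{NS}. Regard the four pairs of signs as the vertices of a square, adjacent when they differ in one sign. Let $\psi$ satisfy (\ref{Lx}). Denote $\psi_{++}-\psi_{--}$ and $\psi_{+-}-\psi_{-+}$ by $X$ and $Y$, and the same differences for $\vp$ by $X_0$ and $Y_0$. Consider the relations
\begin{equation}\label{pot}
\omega_\nu-\omega_\lambda=\vp_\lambda\psi_\nu-\vp_\nu\psi_\lambda
\end{equation}
for adjacent vertices $\lambda,\nu$. Their right sides sum around the square to $\pm(X_0Y-Y_0X)=0$. If (\ref{pot}) holds, then $\tilde\psi=\vp^{-1}\omega$ satisfies
\begin{equation}\label{edge}
\vp_\nu(\tilde\psi_\nu+\psi_\lambda)=\vp_\lambda(\tilde\psi_\lambda+\psi_\nu).
\end{equation}
With $C=\omega_{+-}+\vp_{+-}\psi_{++}=\omega_{++}+\vp_{++}\psi_{+-}$, it also satisfies
\begin{align*}
\vp_{++}\vp_{--}(\tilde\psi_{++}-\tilde\psi_{--})&=\vp_{++}\vp_{+-}X-X_0C,\\
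\vp_{+-}\vp_{-+}(\tilde\psi_{+-}-\tilde\psi_{-+})&=\vp_{++}\vp_{+-}Y-Y_0C .
\end{align*}
Hence $\tilde\psi$ satisfies (\ref{Lx}) with $\tilde u$ in place of $u$.

This algebra remains valid for operator-valued $\psi$. Take $\Psi^-=1$, $\Psi^+=M$ and $\psi_{s\sigma}=s\Pi_s\Psi^\sigma$, which satisfy (\ref{Lx}) by (\ref{Mrel}). Put
\[
\omega_{s\sigma}=s\Pi_s(\vp_{-\sigma}\psi_{+\sigma}-\vp_{+\sigma}\psi_{-\sigma}).
\]
Then (\ref{pot}) holds on the two edges along which $s$ changes. The errors on the other two edges are equal. One is annihilated from the left by $\Db$ and the other by $D$, so both vanish.

Define $u_\sigma$ by $e^{2u_\sigma}=-\vp_{+\sigma}/\vp_{-\sigma}$. Put $N_\sigma=M[u_\sigma]$, $\tilde M=M[\tilde u]$ and $\tilde\Psi^\sigma=\tilde\psi_{+\sigma}-\tilde\psi_{-\sigma}$. By (\ref{Mrel}) and (\ref{edge}) we have $\Psi^\sigma=-N_\sigma\tilde\Psi^\sigma$ and $\tilde\Psi^+=\tilde M\tilde\Psi^-$. Therefore
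\begin{equation}\label{cube}
\tilde M=N_+^{-1}MN_- .
\end{equation}

Now $\Eb u_+=Eu_-=0$, so $N_+$ commutes with $\Eb$ and $N_-$ commutes with $E$. It follows from (\ref{Lpm}) and (\ref{cube}) that the Lax operators of $\tilde u$ are $\tilde L^\sigma=N_\sigma^{-1}L^\sigma N_\sigma$. By Lemma \ref{L1}, $R[u_\sigma;P^\sigma,\tilde P^\sigma]$ is a function.

Apply (\ref{defect}) to $u_\sigma$, the pair $P^\sigma,\tilde P^\sigma$ and the quadruple
\[
(\psi_{++},\psi_{-+},\psi_{+-},\psi_{--})=(\vp_{+\sigma},\vp_{-\sigma},0,0).
\]
All the $\delta$'s vanish and $\Psi$ is invertible. Hence
\begin{equation}\label{us}
2\p_tu_\sigma+R[u_\sigma;P^\sigma,\tilde P^\sigma]=0 .
\end{equation}
By (\ref{key}), this means $\p_tN_\sigma=N_\sigma\tilde P^\sigma-P^\sigma N_\sigma$. Together with (\ref{Mt}) and (\ref{cube}) it gives $\tilde M_t=\tilde M\tilde P^--\tilde P^+\tilde M$. So $\tilde u$ solves (\ref{N4}). \hfill$\Box$

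\medskip
\noindent{\bf Remark}: Let $\Db f=Dg=0$, with $f,g$ independent of $\theta_3,\theta_4$, and take
\[
\tau_{+\pm}=f\mp i\theta_3\theta_4f_x,\qquad \tau_{-\pm}=g\mp i\theta_3\theta_4g_x .
\]
Then $u=\theta_3\theta_4\phi$ with $\phi=i(\ln f/g)_x$, which is the substitution used for SKdV$_1$ in \cite{ZLSW}. Build $\tilde\tau$ in the same way from $\tilde f$ and $-\tilde g$. Then (\ref{BT}) becomes
\[
D_x\,g\cdot\tilde f-D_x\,f\cdot\tilde g=\mu(g\tilde f-f\tilde g),
\]
where $D_x$ is Hirota's derivative. The two components of this relation in $\theta_2$ are exactly the two spatial equations of the B\"acklund transformation in \cite[Proposition 1]{ZLSW}.

\subsection{Solutions}

To each index $j=1,\dots,\ell$ attach a parity $|j|\in\{0,1\}$ and a number $k_j$ with ${\rm Re}\,k_j>0$. The $k_j$ need not be distinct. Put
\begin{gather*}
a^j_\pm=e^{k_jx-k_j^3t}\left[c^j_\pm(1\mp ik_j\theta_1\theta_2)+(\theta_1\pm i\theta_2)\xi^j_\pm\right],\\
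\Omega^{jl}_+=\frac{\Db D(a^j_-a^l_+-a^j_+a^l_-)}{k_j+k_l},\qquad
\Omega^{jl}_-=-\frac{D\Db(a^j_-a^l_+-a^j_+a^l_-)}{k_j+k_l}.
\end{gather*}
The constants $c^j_\pm$ have parity $|j|$, and the constants $\xi^j_\pm$ have the opposite parity. Define $b^j_\pm$ and $\hat\Omega^{jl}_\pm$ by the same formulas, with $\theta_3,\theta_4,E,\Eb$ and new constants, and then set $x=t=0$ in them. Let $J={\rm diag}\,((-1)^{|j|})$.

\begin{Proposition}\label{PS}
With $Z=\hat\Omega_\sigma J\,\Omega_s$, the functions
\begin{equation}\label{sol}
\tau_{s\sigma}={\rm Ber}(1-Z)^{1/2}\left[1+a_s^T(1-Z)^{-1}b_\sigma\right]
\end{equation}
give a solution of (\ref{N4}) through (\ref{tau}), wherever they are defined and invertible.
\end{Proposition}

\noindent{\bf Proof.} We work with power series in the exponentials $e^{k_jx-k_j^3t}$. They converge for large negative $x$, and the result extends by analytic continuation.

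First let all indices be even and all $b^j_\pm$ invertible. For $u=0$ we have $P^\pm=\p^3$, and
\[
\psi^{2j-1}_{s\sigma}=s\,b^j_\sigma,\qquad \psi^{2j}_{s\sigma}=-s\,a^j_s
\]
are wave functions with spectral parameters $k_j$ and $-k_j$. Define a skew matrix by
\[
\omega^{2j-1,2l-1}_{s\sigma}=\hat\Omega^{jl}_\sigma,\qquad
\omega^{2j,2l}_{s\sigma}=-\Omega^{jl}_s,\qquad
\omega^{2j-1,2l}_{s\sigma}=\delta_{jl}+b^j_\sigma a^l_s .
\]
Each $\omega^{jl}$ has the type of $\psi^j\psi^l$. On every edge, substitution gives
\begin{equation}\label{pot2}
\omega^{jl}_\nu-\omega^{jl}_\lambda=\psi^j_\lambda\psi^l_\nu-\psi^j_\nu\psi^l_\lambda .
\end{equation}

Apply Proposition \ref{PB} with $\vp=\psi^1$, and for $j,l>1$ put
\[
\tilde\psi^j=\omega^{1j}/\psi^1,\qquad \tilde\omega^{jl}=\omega^{jl}+\tilde\psi^j\psi^l-\tilde\psi^l\psi^j .
\]
These have the same types as $\psi^j$ and $\omega^{jl}$, and $\tilde\psi^j$ satisfies (\ref{Lx}) for $\tilde u$. By (\ref{edge}), the vectors $(\tilde\psi^j_\nu+\psi^j_\lambda)_j$ and $(\tilde\psi^j_\lambda+\psi^j_\nu)_j$ are proportional. The vanishing of their exterior product gives (\ref{pot2}) for the new quantities.

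It remains to check (\ref{Lt}) for $\tilde\psi^j$. Let $\tilde\delta$ be its error. Apply (\ref{defect}) to $u_\sigma$ and the quadruple $(\psi^j_{+\sigma},\psi^j_{-\sigma},-\tilde\psi^j_{+\sigma},-\tilde\psi^j_{-\sigma})$. By (\ref{us}),
\[
\vp_{+\sigma}\tilde\delta_{+\sigma}=\vp_{-\sigma}\tilde\delta_{-\sigma}.
\]
This function is annihilated by both $D$ and $\Db$. It is therefore independent of $x$ and equals its value at $a=0$. At $a=0$ the $\tilde\psi^j$ are independent of $x,t,\theta_1,\theta_2$. The operators $\Pi_\pm\tilde P^\sigma$ annihilate such functions, so $\tilde\delta=0$.

The step can now be repeated. Consider the Pfaffian of the first $r$ rows and columns of $\omega$, bordered by $\psi$ when $r$ is odd. Elementary row and column operations show that it equals $\psi^1$ times the corresponding Pfaffian of the new quantities, with indices $2,\dots,r$. By induction it is the product of the first $r$ functions used as $\vp$. At $a=0$ it equals $\pm1$ or $\pm b^j_\sigma$, so all these functions are invertible.

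After $2\ell$ steps we reach the solution with $\tau_{s\sigma}={\rm Pf}\,\omega_{s\sigma}$. After reordering, $\omega$ is the sum of
\[
W=\begin{pmatrix}\hat\Omega&1\\-1&-\Omega\end{pmatrix}
\]
and $vw^T-wv^T$, where $v=(b,0)^T$ and $w=(0,a)^T$. The identity
\[
{\rm Pf}(W+vw^T-wv^T)={\rm Pf}\,W\,(1+w^TW^{-1}v)
\]
gives (\ref{sol}), up to a common sign. The coefficients of the series are polynomial in the $b^j$, so the invertibility assumption can be dropped.

Finally we allow odd indices. Expand
\[
\ln\tau_{s\sigma}=\tfrac12\,{\rm str}\ln(1-Z)+\ln\left[1+a_s^T(1-Z)^{-1}b_\sigma\right].
\]
Its part of degree $d$ in $a$ is a sum over $j_1,\dots,j_d$ of an expression that is linear in each tensor $a^{j}\otimes b^{j}$. Replace an odd pair $a^j,b^j$ by the even pair $\zeta a^j,b^j\tilde\zeta$, with new odd constants $\zeta,\tilde\zeta$. Moving $\zeta\tilde\zeta$ to the front produces a factor $-1$ exactly when $b^j$ stands to the left of $a^j$. These are the signs supplied by $J$ and by the supertrace.

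Consequently, for all parities, the degree $d$ part of the error in (\ref{N4}) is
\[
\sum\rho_d(a^{j_1}\otimes b^{j_1},\dots,a^{j_d}\otimes b^{j_d})
\]
with one and the same symmetric $d$-linear form $\rho_d$. The even case with $\ell=d$ shows that $\rho_d$ vanishes when all the factors are even. Making the above replacement in each odd argument, and then removing the constants $\zeta\tilde\zeta$, shows that it always vanishes. \hfill$\Box$

\medskip
The leading term of this solution is $-\frac12\sum_j(a^j_+-a^j_-)(b^j_+-b^j_-)$. Attach four indices to each wave number, with $b_+-b_-$ equal to $1,\theta_3,\theta_4,\theta_3\theta_4$. For any wave numbers $\kappa_1,\kappa_2,\dots$, finite in number, we then get a solution
\[
u=\sum_j\varpi_j(\theta_1,\dots,\theta_4)\,e^{\kappa_jx-\kappa_j^3t}+\cdots
\]
with arbitrary even functions $\varpi_j$. Thus each soliton has eight even and eight odd free parameters besides its wave number.

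For positive $\kappa_j$ the series is determined by its leading term, because
\[
\Big(\sum n_j\kappa_j\Big)^3>\sum n_j\kappa_j^3\qquad\text{when}\quad \sum n_j\ge2 .
\]
So if the leading term satisfies the linearization of one of the reductions in Proposition \ref{PR}, the whole solution satisfies that reduction.

For example, take one odd index, with $a_\pm=(\theta_1\pm i\theta_2)e^\eta$, $b_\pm=\lambda(\theta_3\pm i\theta_4)$ and $\eta=kx-k^3t$. Then $u=\theta_4\theta_2\phi$, and
\[
\phi\big|_{\theta_1=\theta_3=0}=-\frac{2\lambda e^\eta}{1+\lambda^2k^{-2}e^{2\eta}} .
\]
This is the modified KdV soliton contained in SKdV$_{-2}$.

\section{Discussions}

We have constructed a KdV hierarchy on the large $N=4$ superconformal algebra whose third flow contains the three integrable $N=2$ equations. The B\"acklund transformation of \cite{ZLSW} extends to it, with spatial part (\ref{BT}). Its multi-soliton solutions are given by the single formula (\ref{sol}).

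Some questions remain. The time part (\ref{Lt}) of the transformation is not in Hirota form, and we have not found a Hirota form of (\ref{N4}) itself. It was expected in \cite{DIK} that a large $N=4$ hierarchy would include the small $N=4$ and the $N=3$ equations. The constraint in Proposition \ref{PR}(iii), with rotation invariance dropped, is the natural candidate for the first, but we have not carried out the identification. We do not obtain the $SO(3)$-invariant equation of \cite{BIK}.

\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendix A: the third flow}

Below, $\equiv$ means equality modulo total $D$- and $\Db$-derivatives. Define $P^\pm\in\g_>$ by the quadratic forms
\begin{align}\label{form}
-\tfrac12\Phi HP^\pm\Phi\equiv{}&(\Db\Phi)\big(\p^2+2v^\pm\p+v^\pm_x+c^\pm\big)D\Phi\nonumber\\
&+\beta^\pm(\Db\Phi)(D\Db\Phi)-\overline{\beta^\mp}(D\Phi)(\Db D\Phi),
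\end{align}
where
\begin{equation}\label{coef}
\begin{gathered}
v^+=-3p,\qquad v^-=3\bar p,\qquad c^-=\overline{c^+},\\
c^+=12p^2+3\Eb\left[-Em+4(F\ab+\bar K\al)-8\ep G\right],\\
\beta^+=3\Eb\left[e^{2u}(F-2\ep\al)\right],\qquad \beta^-=-3E\left[e^{-2u}(K+2\eb\al)\right].
\end{gathered}
\end{equation}
The coefficients of $P^+$ are annihilated by $\Eb$, those of $P^-$ by $E$, and $P^\pm=\p^3$ at $u=0$. We show below that $R=R[u;P^+,P^-]$ is a function.

This will imply $P^\pm=P_3^\pm$. Indeed, let $\Delta^\pm$ be the parts of $P^\pm-P_3^\pm$ of the lowest degree in $u$ that occurs. Then $H(\Delta^+-\Delta^-)$ is a function and annihilates constants, so $\Delta^+=\Delta^-$. The coefficients of $\Delta^\pm$ are then annihilated by both $E$ and $\Eb$, hence by $\p$. Being differential polynomials of positive degree, they vanish.

Write
\begin{gather*}
e^{\mp u}(\p^2+2v^\pm\p+v^\pm_x+c^\pm)e^{\pm u}={\cal X}\pm{\cal Z},\qquad e^{\mp2u}\beta^\pm=b\pm d,\\
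{\cal X}=\p^2-3n\p-\tfrac32n'+c,\qquad {\cal Z}=z-u'\p-\tfrac12u'' .
\end{gather*}
From (\ref{coef}),
\begin{align*}
c&=u'^2+3n^2-\tfrac32An-6\Lambda+12\Gamma-12\Eb(\ep G)+12E(\eb G),\\
z&=-\tfrac32m'+3nu'+6\big[(Dn)\ab+(\Db n)\al\big]-12\Eb(\ep G)-12E(\eb G),\\
b&=\tfrac32\big[Dn-2u'\al+4(\ep K+\eb F)+8\hat G\al\big],\qquad d=\tfrac32(\al'-2n\al).
\end{align*}
Let $\Psi$ be an even test function, and put $\xi=D\Psi$, $\bar\xi=\Db\Psi$. Then
\[
DT_\pm\Psi=e^{\pm u}(\xi\pm\al\Psi),\qquad \Db T_\pm\Psi=e^{\mp u}(\bar\xi\mp\ab\Psi).
\]
Hence
\begin{align*}
-\tfrac14\Psi R\Psi\equiv{}&\bar\xi{\cal Z}\xi-\ab\Psi{\cal Z}(\al\Psi)+U+\bar U,\\
U={}&\bar\xi{\cal X}(\al\Psi)+d\,(\bar\xi D\bar\xi+\ab\bar r\Psi^2)-b\,\big[\bar\xi D(\ab\Psi)+\ab\Psi D\bar\xi\big].
\end{align*}
For even $\nu$ and odd $\gamma$, integration by parts gives
\begin{gather*}
\bar\xi(2\nu\p+\nu')\xi\equiv\nu\Psi'^2+\big[(D\nu)\bar\xi+(\Db\nu)\xi\big]\Psi',\\
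\bar\xi\gamma\Psi''\equiv-\bar\xi\gamma'\Psi'+\tfrac12(\Db\gamma)\Psi'^2,\qquad
\bar\xi\gamma\Psi\equiv-\tfrac12(\Db\gamma)\Psi^2,\\
\gamma\bar\xi D\bar\xi\equiv\gamma\bar\xi\Psi'+(\Db\gamma)\bar\xi\xi,\\
\gamma\big[\bar\xi D(\ab\Psi)+\ab\Psi D\bar\xi\big]\equiv2\gamma\ab\bar\xi\xi+\tfrac12\Db(2\gamma\bar r-\ab D\gamma)\,\Psi^2 .
\end{gather*}
We collect the terms.
\begin{itemize}
\item The coefficient of $\Psi'^2$ is $\frac12(r+\bar r-u')=0$.
\item The terms with $\bar\xi\Psi'$ are $\bar\xi(\frac32\al'-3n\al-d)\Psi'=0$, and likewise for $\xi\Psi'$.
\item The coefficient of $\bar\xi\xi$ is $z+\Db d-D\bar d-2(b\ab-\bar b\al)$.
\end{itemize}
The last coefficient vanishes because
\begin{align*}
\Db d-D\bar d&=\tfrac32m'-3nu'-3\big[(Dn)\ab+(\Db n)\al\big],\\
2(b\ab-\bar b\al)&=3\big[(Dn)\ab+(\Db n)\al\big]-12\Eb(\ep G)-12E(\eb G).
\end{align*}
Only $\Psi^2$ remains. So $R$ is a function, and
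\[
\tfrac12R=\Db\Theta+D\bar\Theta-2zG-u'\Lambda-2(d\ab\bar r+\bar d\al r),
\]
where $\Theta={\cal X}(\al)+2b\bar r-\ab Db$. The terms not involving $\Theta$ add up to
\[
3m'G+\tfrac32mG'+\tfrac12u'\Lambda .
\]
Using $Db=-3\al'\al-12FK+12(D\hat G)\al$ and $D\hat G=\ep K-\eb F$, we split $\Theta$ into the six pieces listed on the left below. On the right is the contribution of each to $\Db\Theta+D\bar\Theta$:
\[
\begin{array}{lcl}
\al''&\mapsto&u''',\\[2pt]
-3n\al'-3(\Db Dn)\al+3\bar rDn&\mapsto&-3(mn)',\\[2pt]
(u'^2-6u'\bar r)\al-3\al'G&\mapsto&3u'm^2-2u'^3-3m'G-\frac32mG'+\frac{11}2u'\Lambda,\\[2pt]
3n^2\al&\mapsto&3u'n^2-3\nabla n^2,\\[2pt]
12\big[\Gamma\al+FK\ab+\bar r(\ep K+\eb F)\big]&\mapsto&12\Xi+12\hat\nabla(r\bar r),\\[2pt]
-24D(G\hat G)&\mapsto&-24(G\hat G)' .
\end{array}
\]
For the fifth line one uses $\Db F=-Er$, $\Db K=-\Eb r$, $\Db\ep=-\bar K$ and $\Db\eb=-\bar F$. Since $6u'\Lambda=3\nabla u'^2$ and $4r\bar r=u'^2-m^2$, the sum shows that $-\frac12R$ is the right side of (\ref{N4c}).

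\renewcommand{\theequation}{B.\arabic{equation}}
\setcounter{equation}{0}
\section*{Appendix B: the Hamiltonian form}

In the notation of section 2, the density of ${\cal H}$ is
\[
\tfrac12mn-\tfrac13(mG+n\hat G)-\tfrac43\Sigma+4G\hat G,\qquad
\Sigma=\bar F\al\ep+F\ab\eb+\bar K\al\eb+K\ab\ep .
\]
The variational derivatives of $mG$ and $\Sigma$ are $\frac12(3m^2-u'^2)+2\Lambda$ and $u'^2+6\Gamma-2(\Lambda+\hat\Lambda)$. So $h=ABu+h_2+h_3$, with
\begin{align*}
h_2&=-u'^2-\tfrac12(m^2+n^2)-8\Gamma+2(\Lambda+\hat\Lambda),\\
h_3&=4\big[\Db(\al\hat G)-D(\ab\hat G)+\Eb(\ep G)-E(\eb G)\big].
\end{align*}
With $\nabla_0=\nabla+\hat\nabla$, equation (\ref{Ham}) reads
\[
u_t=-AB\p^{-1}h+2(u'-\nabla_0)h .
\]
We compare it with (\ref{N4c}) degree by degree. The linear terms agree because $(AB)^2=\p^4$. We shall use
\[
B(fg)=(Bf)g+fBg+2(-1)^{|f|}\big[(\Eb f)(Eg)-(Ef)(\Eb g)\big]
\]
and its analogue for $A$.

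\medskip
\noindent{\em Degree two.} We need
\begin{equation}\label{B2}
AB\p^{-1}h_2=2(u'-\nabla_0)ABu-3(mn)' .
\end{equation}
Split $u$ into its four types. The identity is quadratic, and it is preserved by each of $D\leftrightarrow\Db$, $E\leftrightarrow\Eb$ and the hat. It therefore suffices to check two cases.

In the first case $\Db u=0$. Then $h_2=-2(p^2+\bar p^2)+2p\bar p+2B\hat G$, and both sides of (\ref{B2}) equal
\[
-2(u'n)'+2(\ep''\eb+\ep\eb'')+2(p'\bar p-p\bar p').
\]

In the second case we take the cross terms for $u=f+g$, with $f$ of type $(+,+;0)$ and $g$ of type $(-,-;0)$. Here $AB(fg)=(fg)''+S(f,g)$, where
\[
S(f,g)=2(\Lambda+\hat\Lambda)-4F\bar F-4f'g' .
\]
From $(AB)^2=\p^4$ we get $ABS=-S''$. The functions $\bar F,F$ have the types of $f,g$, and
\[
D\bar F=-\Eb g',\qquad E\bar F=\Db g',\qquad \Db F=-Ef',\qquad \Eb F=Df' .
\]
Hence $S(\bar F,F)=S(f',g')$. So $S_1=F\bar F-f'g'$ satisfies $ABS_1=S_1''$. The cross part of $h_2$ is $S-4S_1$, and the left side of (\ref{B2}) is
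\[
-S'-4S_1'=8(f'g')'-2(\Lambda+\hat\Lambda)' .
\]
This is the cross part of the right side.

\medskip
\noindent{\em Degree three.} We have $AB\p^{-1}h_3=4(W+\hat W)$, where $W=\Db B(\al\hat G)+DB(\ab\hat G)$. Now
\[
B(\al\hat G)=\hat GDn+\al(\hat\Lambda-2p\bar p)+2(K\bar p\ep+Fp\eb).
\]
Applying $\Db$ and adding the barred expression gives
\[
W=n'\hat G-n\hat G'+u'\hat\Lambda+(u'-\nabla)(\hat\Lambda-2p\bar p)-2u'\Gamma+\Xi_1+2\Xi_2,
\]
where
\begin{align*}
\Xi_1&=(\bar F\al'+K\ab')\ep+(F\ab'+\bar K\al')\eb,\\
\Xi_2&=(\bar KDn+F\Db n)\eb-(\bar FDn+K\Db n)\ep=\Xi_1+2\hat\nabla\Gamma .
\end{align*}
We have $\Xi_1+\hat\Xi_1=\Xi$. Using (\ref{ids}) and its hatted version,
\begin{align*}
4(W+\hat W)={}&-4u'^3+2u'(m^2+n^2)-16u'\Gamma+12\Xi\\
&+\nabla_0(7u'^2+16\Gamma-4\Lambda-4\hat\Lambda)+\nabla(m^2-2n^2)+\hat\nabla(n^2-2m^2),\\
2(u'-\nabla_0)h_2={}&-2u'^3-u'(m^2+n^2)-16u'\Gamma\\
&+\nabla_0(4u'^2+m^2+n^2+16\Gamma-4\Lambda-4\hat\Lambda).
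\end{align*}
The second expression minus the first is the cubic part of (\ref{N4c}).

\medskip
\noindent{\em Degree four.} Let $Q=u_1u_2u_3u_4$, and let $Q_k$ be its left derivative with respect to $u_k$. Then $h_3=\sum_k\cD_kQ_k$ and $u_lQ_k=\delta_{kl}Q$, with $k,l=1,\dots,4$. So
\[
\cD_lQ=\sum_ku_{kl}Q_k-u_lh_3,\qquad\text{and also}\qquad \cD_lQ=\sum_ku_{lk}Q_k .
\]
Adding these gives $u_lh_3=2u'Q_l-2\cD_lQ$. Applying $\cD_l$ and summing over $l$, we obtain
\[
2u'h_3-\sum_lu_l\cD_lh_3=-6Q' ,
\]
which is the quartic term of (\ref{N4}). This proves Proposition \ref{PH}.

\end{document}
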